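\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}

\title{A short proof that arc rings categorify\\ the representation $V(2\omega_k)$ of quantum $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{Id}}
\def\rk{\mathrm{rk}}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\heading#1{\vspace{0.15in}{\bf #1}\nopagebreak\vspace{0.1in}\nopagebreak}

\begin{document}
\maketitle
\baselineskip 14pt

\tableofcontents

\section{Introduction}

Let $U$ be the quantum group $U_q(\mathfrak{sl}_n)$ over $\Q(q)$, with
generators $E_i,F_i,K_i^{\pm1}$. Fix $1\le k\le n-1$. Let $V$ be the
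irreducible $U$-module generated by a highest weight vector $\eta$ of weight
\[ 2\omega_k=(2^k0^{n-k}). \]
A sequence $\lambda=(\lambda_1,\dots,\lambda_n)$ is \emph{admissible} if its
entries lie in $\{0,1,2\}$ and add up to $2k$. The number of its entries equal
to $1$ is even, and we write it as $2m(\lambda)$. Adding the simple root
$\epsilon_i$ to $\lambda$ raises $\lambda_i$ and lowers $\lambda_{i+1}$ by one.

Huerfano and Khovanov [HK] built a category $\cC$ from the arc rings $H^m$ of
[K], with one summand $H^{m(\lambda)}$-mod for each admissible $\lambda$. It
comes with functors $\cE_i,\cF_i,\cK_i$ and with a projective module
$Q_{\lambda,a}$ for each crossingless matching $a$ of the 1's in $\lambda$.
We recall the definitions in sections 2 and 3. The main result of [HK], stated
there as a chain of propositions, is the following.

\begin{theorem}\label{main}
{\rm (a)} The functors $\cE_i,\cF_i,\cK_i$ are exact, preserve projectives,
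and satisfy the defining relations of $U$ up to isomorphism, in the form given
in proposition~\ref{relations}.

{\rm (b)} There is an isomorphism of $U$-modules
$K(\cC)\otimes_{\Z[q,q^{-1}]}\Q(q)\cong V$ that takes the class of the module
$Q_{2\omega_k}=\Z$ to $\eta$.

{\rm (c)} Up to shifts, the $Q_{\lambda,a}$ are the indecomposable projectives
of $\cC$. Each of them is obtained from $Q_{2\omega_k}$ by a product of divided
powers of the $\cF_i$, and their classes form the Lusztig--Kashiwara canonical
basis of $V$.
\end{theorem}

In [HK] the relations are checked weight by weight. The canonical basis is
then recognized by lifting the bar involution to a duality of $\cC$, lifting
the contravariant form to a tensor product, and applying a criterion of Lusztig.
Later treatments place the result in a larger theory. Brundan and Stroppel
[BS], following Chen [C], pass to bigger algebras and compare their
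Grothendieck groups with a tensor product of two exterior powers. Mackaay [M]
goes through cyclotomic KLR algebras and a theorem of Brundan and Kleshchev.
The canonical basis itself was described by Green [G], and by Leclerc and
Miyachi [LM] in the Fock space.

In this paper we get (b) and (c) together from one observation:
\begin{quote}
every $Q_{\lambda,a}$ other than $Q_{2\omega_k}$ is $\cF_i^{(j)}Q_{\mu,b}$ for
some $j\ge1$ and some $Q_{\mu,b}$ \emph{killed by} $\cE_i$.
\end{quote}
On a vector killed by $E_i$ the divided power $F_i^{(j)}$ is equal to the
$j$-th power of Kashiwara's operator. So $[Q_{\lambda,a}]$ is at once a
monomial in divided powers and a monomial in Kashiwara's operators, applied to
$\eta$, and such a vector is canonical by definition. No weight multiplicities,
bilinear forms, duality functors or auxiliary representations are needed. For
(a) we draw all the functors by a single rule, which leaves three short
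arguments in place of the lists of cases. From the theory of quantum groups the
proof takes only complete reducibility and the theorem of Kashiwara that
defines the canonical basis.

Several ingredients are borrowed. Section 2 is due to Khovanov [K]. The rule
for drawing the functors is the two-dimensional case of the ladders of Cautis,
Kamnitzer and Morrison [CKM], see also [LQR]. Monomial expressions for basis
vectors appear in [HK], [LT] and [LM], and it is a standard fact that
$F_i^{(j)}$ takes a canonical vector killed by $E_i$ to a canonical vector or
to zero. Our contribution is the shortcut that comes from combining them.

The proof of theorem~\ref{main} ends in section 4. Section 5, on which it does
not depend, proves the accompanying results of [HK] about adjoint functors,
forms, duality and the braid group.

\section{Arc rings and their bimodules}

Modules are graded and finitely generated, and $\{j\}$ raises degrees by $j$.
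Let $\cA=\Z[X]/(X^2)$, with $1$ in degree $-1$ and $X$ in degree $1$. It is a
commutative Frobenius ring with trace and comultiplication
\[ \mathrm{tr}(1)=0,\qquad \mathrm{tr}(X)=1,\qquad
   \Delta(y)=y\otimes X+yX\otimes 1 . \]
The associated two-dimensional TQFT $Z$ takes $r$ circles to
$\cA^{\otimes r}$, and takes a cobordism to a map whose degree is minus the
Euler characteristic.

A \emph{flat $(l,m)$-tangle} is a compact 1-manifold properly embedded in a
horizontal strip, with $2l$ endpoints at the top and $2m$ at the bottom. We
write $ST$ for $S$ placed on top of $T$, and $\ov T$ for $T$ reflected in a
horizontal line. Let $B^m$ be the set of crossingless matchings of $2m$ points,
drawn as flat $(m,0)$-tangles without circles. For a flat $(l,m)$-tangle $T$ put
\[ M_T=\bigoplus_{b\in B^l,\ a\in B^m} Z(\ov b\,Ta)\{m\}. \]
For $b\in B^l$, one saddle for each arc of $b$ gives the \emph{contraction}
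cobordism from $b\ov b$ to the identity tangle. Contractions induce maps
$Z(\ov cSb)\otimes Z(\ov bTa)\to Z(\ov cSTa)$. Extending them by zero to the
summands where the two middle matchings differ, we get degree-preserving maps
\begin{equation}\label{glue}
 M_S\otimes M_T\lra M_{ST}.
\end{equation}
They are associative, since contractions in different places commute.

The \emph{arc ring} $H^m$ is $M_T$ for the identity $(m,m)$-tangle, with
product (\ref{glue}). Its unit is the sum of the orthogonal idempotents
$1_a=1^{\otimes m}\in Z(\ov aa)\{m\}$, and $H^0=\Z$. In general $M_T$ is an
$(H^l,H^m)$-bimodule, and a cobordism between flat tangles induces a bimodule
map. Put
\[ \Phi_T=M_T\otimes_{H^m}-\ ,\qquad Q_a=M_a=H^m1_a\{-m\}\quad (a\in B^m). \]
Isotopic tangles have isomorphic bimodules, and adding a circle to $T$ tensors
$M_T$ with $\cA$. For a functor $\Phi$ we write
\[ [0]\Phi=0,\qquad [1]\Phi=\Phi,\qquad [2]\Phi=\Phi\{1\}\oplus\Phi\{-1\}, \]
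so that an extra circle turns $\Phi_T$ into $[2]\Phi_T$.

\begin{prop}\label{compose}
The functor $\Phi_T$ is exact and preserves projectives, and
$\Phi_S\Phi_T\cong\Phi_{ST}$. In particular $\Phi_TQ_a\cong M_{Ta}$.
\end{prop}

\emph{Proof:} The tangle $Ta$ consists of a matching $b\in B^l$ and some number
$r$ of circles, so
\begin{equation}\label{column}
 M_T1_a\cong H^l1_b\otimes\cA^{\otimes r}\{m-l\}.
\end{equation}
Hence $M_T$ is projective as a left module and, by reflection, as a right
module. The map (\ref{glue}) factors through $M_S\otimes_{H^l}M_T$. On the
summand $M_S\otimes_{H^l}M_T1_a$ it is, by (\ref{column}), the isomorphism
$M_S\otimes_{H^l}H^l1_b\to M_S1_b$ tensored with the identity of
$\cA^{\otimes r}\{m-l\}$. $\square$

\section{Ladders and functors $\cE_i,\cF_i$}

For an admissible $\lambda$ let $\cC(\lambda)$ be the category of
$H^{m(\lambda)}$-modules, and let $\cC=\bigoplus_\lambda\cC(\lambda)$. We place
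the endpoints of the matchings at the positions $t$ with $\lambda_t=1$, and
write $Q_{\lambda,a}$ for $Q_a$ regarded as an object of $\cC(\lambda)$.

Suppose that $\lambda$ and $\mu=\lambda\pm\epsilon_i$ are admissible. Draw $n$
vertical lines, the \emph{uprights}, and join uprights $i$ and $i+1$ by a
horizontal \emph{rung}. Label the uprights by $\lambda$ below the rung and by
$\mu$ above it. Then
\begin{center}\emph{erase every vertical segment with an even label.}\end{center}
At each end of the rung exactly one vertical segment survives, so what remains
is a flat tangle $T$. It has a cup if $\lambda_i$ and $\lambda_{i+1}$ are both
even, it has a cap if both are odd, and otherwise it moves one endpoint by one
step. The functor $\Phi_T:\cC(\lambda)\to\cC(\mu)$ is called $\cE_i$ if
$\mu=\lambda+\epsilon_i$ and $\cF_i$ if $\mu=\lambda-\epsilon_i$. When $\mu$ is
not admissible the functor is zero. These are the functors of [HK].

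If $(\lambda_i,\lambda_{i+1})=(0,2)$, then $\cC(\lambda)$ and
$\cC(\lambda+2\epsilon_i)$ are two copies of one category. We let
$\cE_i^{(2)}:\cC(\lambda)\to\cC(\lambda+2\epsilon_i)$ be the identity functor
and $\cF_i^{(2)}$ its inverse. On the other summands these two functors are
zero. Put $\cE_i^{(1)}=\cE_i$ and $\cF_i^{(1)}=\cF_i$, and let $\cK_i$ act on
$\cC(\lambda)$ as $\{\lambda_i-\lambda_{i+1}\}$.

\begin{prop}\label{relations}
The functors $\cK_i$ are invertible and commute with each other, and
$\cK_i\cE_j\cong\cE_j\cK_i\{c_{ij}\}$, $\cK_i\cF_j\cong\cF_j\cK_i\{-c_{ij}\}$,
where $(c_{ij})$ is the Cartan matrix. On $\cC(\lambda)$, with
$h=\lambda_i-\lambda_{i+1}$, we have
\begin{align}
 \cE_i\cF_i&\cong\cF_i\cE_i\oplus[h]\id && \mbox{if } h\ge0,\label{ef}\\
 \cF_i\cE_i&\cong\cE_i\cF_i\oplus[-h]\id && \mbox{if } h\le0,\label{fe}\\
 \cE_i\cF_j&\cong\cF_j\cE_i && \mbox{if } i\ne j,\label{mixed}\\
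 \cE_i\cE_j&\cong\cE_j\cE_i && \mbox{if } |i-j|>1,\label{far}\\
 \cE_i^2&\cong[2]\cE_i^{(2)},\label{square}\\
 \cE_i\cE_j\cE_i&\cong\cE_i^{(2)}\cE_j\oplus\cE_j\cE_i^{(2)}
   && \mbox{if } |i-j|=1,\label{serre}
\end{align}
and (\ref{far})--(\ref{serre}) also hold with $\cF$ in place of $\cE$.
\end{prop}

Together, (\ref{square}) and (\ref{serre}) give the Serre relation
$\cE_i^2\cE_j\oplus\cE_j\cE_i^2\cong[2]\cE_i\cE_j\cE_i$, and likewise for $\cF$.

\vspace{0.1in}

\emph{Proof:} The claims about $\cK_i$ are immediate. A word in the $\cE$'s and
$\cF$'s, applied to $\cC(\lambda)$, gives a ladder with one rung for each
letter, as in figure~\ref{ladders}. Call the word \emph{allowed} if all labels
stay in $\{0,1,2\}$. By proposition~\ref{compose} an allowed word is the functor
of the tangle left after erasing. Any other word is zero. Two rungs have no
upright in common, or two, or one, and we take these in turn.

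\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[x=1.2cm,y=0.8cm,font=\small]
\foreach \x in {1,2,3,6,7,8} \draw[dotted] (\x,0)--(\x,4);
\draw[very thick] (2,0)--(2,1)--(1,1)--(1,3)--(2,3)--(2,2)--(3,2)--(3,4);
\draw[very thick] (7,0)--(7,1)--(8,1)--(8,4);
\draw[very thick] (6,2) rectangle (7,3);
\foreach \x/\y/\t in {1/0.5/0,1/2/1,1/3.5/2,2/0.5/1,2/1.5/0,2/2.5/1,2/3.5/0,
  3/1/2,3/3/1,6/1/0,6/2.5/1,6/3.5/2,7/0.5/1,7/1.5/2,7/2.5/1,7/3.5/0,
  8/0.5/2,8/2.5/1} \node[left] at (\x,\y) {$\t$};
\end{tikzpicture}
\end{center}
\caption{The words $\cE_1\cE_2\cE_1$ and $\cE_1^2\cE_2$ on the weight $(0,1,2)$}
\label{ladders}
\end{figure}

\emph{No common upright.} The rungs slide past each other. This proves
(\ref{far}), and (\ref{mixed}) for $|i-j|>1$.

\emph{Two common uprights.} The tangle of an allowed word with two $i$-rungs
depends only on the parities of $\lambda_i$ and $\lambda_{i+1}$. If both are
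even it is the identity tangle with one circle, and if just one is even it is
isotopic to the identity tangle. The word $\cE_i^2$ is allowed only for
$(\lambda_i,\lambda_{i+1})=(0,2)$, and $\cF_i^2$ only for $(2,0)$, which gives
(\ref{square}). The word $\cE_i\cF_i$ is allowed when
$\lambda_i\ge1\ge\lambda_{i+1}$, and $\cF_i\cE_i$ when
$\lambda_i\le1\le\lambda_{i+1}$. So for $h=0$ they are both zero or have the
same tangle. For $h\ne0$ exactly one is allowed, according to the sign of $h$,
and it is $[\,|h|\,]\id$. This proves (\ref{ef}) and (\ref{fe}).

\emph{One common upright.} Let $|i-j|=1$. Three uprights are involved, and the
labels along the outer two do not depend on the order of the letters. We may
assume that these labels stay in $\{0,1,2\}$, since otherwise all terms vanish.
We show that each nonzero term draws a single arc on the three uprights. This
is enough, because the ends of the arc are determined by the initial and final
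weights.

In (\ref{mixed}) the two rungs change the middle label in the same direction.
So either both words are zero, or in both the middle upright reads $0,1,2$ or
$2,1,0$ and joins the two rungs into an arc.

In (\ref{serre}) the $i$-rungs change the middle label in one direction and the
$j$-rung changes it in the other. Up to the symmetry $x\mapsto2-x$, the
$i$-rungs lower it, and the possible sequences of middle labels are
\[ (1,0,1,0),\ (1,2,1,0)\qquad\mbox{and}\qquad(2,1,2,1),\ (2,1,0,1). \]
So either all terms vanish, or $\cE_i\cE_j\cE_i$ and exactly one of
$\cE_i^2\cE_j$, $\cE_j\cE_i^2$ are allowed. The corresponding term on the right
of (\ref{serre}) has a single rung, hence is an arc. On the left, the outer
upright that meets the two $i$-rungs reads $0,1,2$ or $2,1,0$ and joins them,
and the middle upright joins the $j$-rung to one of them. The three rungs thus
lie on one component, which has an endpoint on the other outer upright and is
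therefore an arc. The same argument applies to $\cF$. $\square$

\vspace{0.1in}

Propositions~\ref{compose} and~\ref{relations} prove part (a) of the theorem.

\section{The Grothendieck group and its basis}

\heading{Grothendieck groups}

The Grothendieck group $K(\cC)$ is a $\Z[q,q^{-1}]$-module, with $q$ acting as
$\{1\}$. Put $K_q=K(\cC)\otimes_{\Z[q,q^{-1}]}\Q(q)$. Let $\Z(\lambda,a)$ be the
group $\Z$ in degree zero, regarded as an object of $\cC(\lambda)$ on which
$1_a$ acts as the identity. We write $\rk$ for the graded rank.

\begin{prop}\label{groth}
The classes $[\Z(\lambda,a)]$ form a basis of $K(\cC)$. The modules
$Q_{\lambda,a}\{j\}$ are the indecomposable projectives of $\cC$, without
repetition, and the classes $[Q_{\lambda,a}]$ form a basis of $K_q$.
\end{prop}

\emph{Proof:} Fix $\lambda$, and let $m=m(\lambda)$ and $H=H^m$. The diagram
$\ov ba$ has at most $m$ circles, with equality only if $a=b$. So $H$ is
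nonnegatively graded and $H_0=\bigoplus_a\Z1_a$. Filter a module $M$ by degree.
Since finite abelian groups have class zero, we get
\[ [M]=\sum_a\rk(1_aM)\,[\Z(\lambda,a)]. \]
The functions $\rk(1_aM)$ are additive on exact sequences, and the first claim
follows. The matrix $\rk(1_bH1_a)$ is the identity modulo $q$, so it is
invertible over $\Q(q)$. This gives the last claim. Finally, by the graded
Nakayama lemma a projective $P$ is determined by the projective $H_0$-module
$P/H_{>0}P$. The latter is uniquely a sum of shifts of the $\Z(\lambda,a)$, and
for $P=H1_a$ it is $\Z(\lambda,a)$. $\square$

\heading{Building the projectives}

\begin{prop}\label{peel}
If $\lambda\ne2\omega_k$, then there are $i$, $j\in\{1,2\}$ and a matching $b$
such that, with $\mu=\lambda+j\epsilon_i$,
\[ Q_{\lambda,a}\cong\cF_i^{(j)}Q_{\mu,b}\qquad\mbox{and}\qquad
   \cE_iQ_{\mu,b}=0 . \]
\end{prop}

\emph{Proof:} If $\lambda_i<\lambda_{i+1}$ for some $i$, exchange these two
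entries to get $\mu$, and let $j=\lambda_{i+1}-\lambda_i$. The functor
$\cF_i^{(j)}:\cC(\mu)\to\cC(\lambda)$ at most moves an endpoint, so we can take
$b=a$.

Otherwise $\lambda=(2,\dots,2,1,\dots,1,0,\dots,0)$, and some 1's are present.
An innermost arc of $a$ joins two adjacent positions $i,i+1$. Let $j=1$, and
let $b$ be $a$ without this arc. Then $(\mu_i,\mu_{i+1})=(2,0)$, and $\cF_i$
puts the arc back.

In both cases $\mu_i=2$ or $\mu_{i+1}=0$, so $\cE_i$ is zero on $\cC(\mu)$.
$\square$

\vspace{0.1in}

Passing from $\lambda$ to $\mu$ decreases $\sum_tt\lambda_t$. Repeating the
step, we therefore arrive at
\begin{equation}\label{monomial}
 Q_{\lambda,a}\cong\cF_{i_r}^{(j_r)}\cdots\cF_{i_1}^{(j_1)}Q_{2\omega_k},
\end{equation}
where each $\cF_i^{(j)}$ is applied to a module killed by $\cE_i$.

\emph{Example:} For $\lambda=(1,1,1,1)$ the matchings $\{(12),(34)\}$ and
$\{(14),(23)\}$ give $\cF_1\cF_2\cF_3\cF_2Q_{2\omega_2}$ and
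$\cF_2\cF_1\cF_3\cF_2Q_{2\omega_2}$.

\vspace{0.1in}

\emph{Proof of part (b):} By part (a), $K_q$ is a finite-dimensional
$U$-module, and $\cF_i^{(2)}$ acts on it as $F_i^{(2)}=F_i^2/(q+q^{-1})$. The
vector $[Q_{2\omega_k}]$ is a highest weight vector of weight $2\omega_k$. It
generates $K_q$ by (\ref{monomial}) and proposition~\ref{groth}.
Finite-dimensional $U$-modules are completely reducible [J, Chapter 5], so
$K_q$ is irreducible and isomorphic to $V$. $\square$

\vspace{0.1in}

From now on we identify $K_q$ with $V$, and $[Q_{2\omega_k}]$ with $\eta$.

\heading{The canonical basis}

We recall the definition. Kashiwara's operator $\tilde f_i$ is the linear
operator on $V$ such that
\begin{equation}\label{kashiwara}
 \tilde f_i^{\,j}v=F_i^{(j)}v\qquad
 \mbox{for all $j\ge0$ and all weight vectors $v$ with $E_iv=0$.}
\end{equation}
Let $L$ be the span of the vectors $\tilde f_{i_s}\cdots\tilde f_{i_1}\eta$ over
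the ring of rational functions regular at $q=0$, and let $\mathbf B$ be the set
of nonzero images of these vectors in $L/qL$. Let $V_\Q$ be the
$\Q[q,q^{-1}]$-span of the vectors $F_{i_r}^{(j_r)}\cdots F_{i_1}^{(j_1)}\eta$.
The bar involution $\psi$ of $V$ fixes each of the latter vectors and satisfies
$\psi(f(q)v)=f(q^{-1})\psi(v)$.

Kashiwara [Ka] proved that $\mathbf B$ is a $\Q$-basis of $L/qL$ and that the
projection
\begin{equation}\label{balanced}
 V_\Q\cap L\cap\psi(L)\lra L/qL
\end{equation}
is bijective. The \emph{canonical basis} is the preimage of $\mathbf B$ under
(\ref{balanced}). It is the same as Lusztig's basis [GL].

\vspace{0.1in}

\emph{Proof of part (c):} Only the last assertion remains. Let
$v=[Q_{\lambda,a}]$. By (\ref{monomial}) and (\ref{kashiwara}),
\[ v=F_{i_r}^{(j_r)}\cdots F_{i_1}^{(j_1)}\eta
    =\tilde f_{i_r}^{\,j_r}\cdots\tilde f_{i_1}^{\,j_1}\eta . \]
The first expression shows that $v\in V_\Q$ and $\psi(v)=v$. The second shows
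that $v\in L$, with image in $\mathbf B\cup\{0\}$. So $v$ lies in the domain of
(\ref{balanced}), and its image is nonzero because $v\ne0$. Hence $v$ is a
canonical basis vector. The $[Q_{\lambda,a}]$ span $V$, so they are all of the
canonical basis. $\square$

\vspace{0.1in}

This completes the proof of theorem~\ref{main}.

\section{More structure in $\cC$}

\heading{Adjoint functors and forms}

Here $\Hom$ is the graded group of module maps of all degrees. Reflection of
diagrams is an anti-involution of $H^m$. It turns a left module $M$ into a
right module, which we denote $M^t$.

\begin{prop}\label{adjoint}
For a flat $(l,m)$-tangle $T$ there are natural isomorphisms
\begin{align}
 \Hom(\Phi_TM,N)&\cong\Hom(M,\Phi_{\ov T}N)\{l-m\},\label{hom}\\
 (\Phi_TM)^t\otimes_{H^l}N&\cong
    M^t\otimes_{H^m}\Phi_{\ov T}N\{m-l\}.\label{tensor}
\end{align}
\end{prop}

\emph{Proof:} Reflection takes $M_T$ to $M_{\ov T}\{m-l\}$ and exchanges the
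two actions. This gives (\ref{tensor}).

Rotating $T$ through a half-turn about its bottom edge sweeps out a cobordism
from $T\ov T$ to the identity tangle. Together with (\ref{glue}) it gives a
bimodule map $M_T\otimes_{H^m}M_{\ov T}\to H^l$. On $M_T1_a\otimes1_aM_{\ov T}$
this pairing is induced by the surface swept out by $Ta$. In the notation of
(\ref{column}), that surface is the contraction of $b\ov b$ together with $r$
annuli. So the pairing is the multiplication $H^l1_b\otimes1_bH^l\to H^l$
tensored with $r$ copies of the perfect pairing $\mathrm{tr}(yz)$ on $\cA$, and
it has degree $l-m$. Therefore $M_{\ov T}\{l-m\}\cong\Hom_{H^l}(M_T,H^l)$ as
bimodules. Since $M_T$ is projective over $H^l$, (\ref{hom}) follows. $\square$

\vspace{0.1in}

The tangles of $\cE_i$ and $\cF_i$ between two given weights are reflections of
each other. From $2m(\lambda)=\sum_t\lambda_t(2-\lambda_t)$ we get
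$m(\lambda\pm\epsilon_i)-m(\lambda)=\mp(\lambda_i-\lambda_{i+1})-1$. Substituting
in proposition~\ref{adjoint} gives the following. Tensor products and Hom groups
between different summands of $\cC$ are zero.

\begin{corollary}
The right adjoints of $\cE_i$, $\cF_i$, $\cK_i$ are $\cF_i\cK_i^{-1}\{1\}$,
$\cE_i\cK_i\{1\}$, $\cK_i^{-1}$. Moreover
$(\cK_iM)^t\otimes N\cong M^t\otimes\cK_iN$ and
\[ (\cE_iM)^t\otimes N\cong M^t\otimes\cK_i\cF_iN\{1\},\qquad
   (\cF_iM)^t\otimes N\cong M^t\otimes\cK_i^{-1}\cE_iN\{1\}. \]
\end{corollary}

For projective $P$ and $P'$ put
\[ \langle[P],[M]\rangle=\rk\,\Hom(P,M),\qquad
   ([P],[P'])=\rk(P^t\otimes P'). \]
The first formula defines a semilinear form on $V$, and the second a symmetric
bilinear form. Both equal $1$ on the pair $\eta,\eta$. By the corollary,
$\langle xv,w\rangle=\langle v,\tau(x)w\rangle$ and $(xv,w)=(v,\rho(x)w)$ for
$x\in U$, where the antilinear antiautomorphism $\tau$ and the linear
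antiautomorphism $\rho$ are given by
\[ \begin{array}{lll}
 \tau(E_i)=qF_iK_i^{-1}, & \tau(F_i)=qE_iK_i, & \tau(K_i)=K_i^{-1},\\[2pt]
 \rho(E_i)=qK_iF_i, & \rho(F_i)=qK_i^{-1}E_i, & \rho(K_i)=K_i .
\end{array} \]
These properties characterize the two standard forms on $V$, because $\eta$
generates $V$ and spans its weight space. If $\ov ab$ has $r$ circles, then
\[ ([Q_{\lambda,a}],[Q_{\lambda,b}])=q^{-m(\lambda)}(q+q^{-1})^r
   \in\delta_{ab}+q^{-1}\Z[q^{-1}]. \]

\heading{Duality}

Let $\cC_f\subset\cC$ consist of the modules that are free over $\Z$. It is
stable under $\Phi_T$, since $M_T$ is right projective. For $M$ in $\cC_f$ let
$\Psi M$ be $M^*=\Hom_\Z(M,\Z)$, made into a left module by reflection. Then
$\Psi$ is an exact duality of $\cC_f$. It reverses shifts, so
$\Psi\cK_i\cong\cK_i^{-1}\Psi$.

\begin{prop}
The functor $\Psi$ commutes with every $\Phi_T$, in particular with $\cE_i$ and
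$\cF_i$. It fixes each $Q_{\lambda,a}$ and induces $\psi$ on $V$.
\end{prop}

\emph{Proof:} We have $\Hom(N,\Psi M)\cong(N^t\otimes M)^*$. Applying
(\ref{tensor}) and then (\ref{hom}) to $\ov T$, we get natural isomorphisms
\[ \Hom(N,\Psi\Phi_TM)\cong\Hom(\Phi_{\ov T}N,\Psi M)\{l-m\}
   \cong\Hom(N,\Phi_T\Psi M), \]
so $\Psi\Phi_T\cong\Phi_T\Psi$. Since $Q_a=\Phi_a\Z$, we get $\Psi Q_a\cong Q_a$.
On the coordinates $\rk(1_aM)$ of proposition~\ref{groth} the functor $\Psi$
replaces $q$ by $q^{-1}$. It therefore induces an antilinear involution of $V$,
which agrees with $\psi$ on the basis $[Q_{\lambda,a}]$. $\square$

\heading{The braid group}

Let $\cD=\bigoplus\cD(\lambda)$ be the bounded homotopy category or the bounded
derived category of $\cC$. Write $I=H^m$. Let $U_p$ be the bimodule of the
tangle that has a cap and a cup at the $p$-th and $(p+1)$-th endpoints and is
vertical elsewhere. Saddles give complexes
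\[ C_p=\bigl(U_p\{1\}\lra I\bigr),\qquad C_p'=\bigl(I\lra U_p\{-1\}\bigr), \]
with $I$ in cohomological degree zero. Juxtaposition will mean tensor product
over $H^m$.

The functor $\Sigma_i$ takes $\cD(\lambda)$ to the summand whose weight is
$\lambda$ with $\lambda_i,\lambda_{i+1}$ exchanged. Both summands are built from
the same ring. If $(\lambda_i,\lambda_{i+1})=(1,1)$, then $\Sigma_i$ is the
complex $\cF_i\cE_i\{1\}\to\id$, that is, tensoring with the appropriate $C_p$.
Otherwise $\Sigma_i$ is the cohomological shift $[x]$ followed by $\{x\}$, where
$x=\max(0,h)$ and $h=\lambda_i-\lambda_{i+1}$.

\begin{prop}
The functors $\Sigma_i$ are invertible and satisfy the braid relations up to
isomorphism. On the $\lambda$ weight space of $V$ they induce Lusztig's operators
\[ \sigma_i=\sum_{-a+b-c=h}(-1)^bq^{b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)} . \]
\end{prop}

\emph{Proof:} For $(\lambda_i,\lambda_{i+1})=(1,1)$ the sum is
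$1-qE_iF_i-qF_iE_i+qE_iF_i^{(2)}E_i$. The three words have the same tangle, so
$\sigma_i=1-qF_iE_i$. Any other weight space is killed by $E_i$ or by $F_i$.
There $\sigma_i$ equals $(-q)^hF_i^{(h)}$ or $E_i^{(-h)}$, respectively
[L, 5.2.2]. In each case $\sigma_i=[\Sigma_i]$.

For $|i-j|>1$ the functors $\Sigma_i$ and $\Sigma_j$ commute, by isotopy. Each
of $\Sigma_i\Sigma_{i+1}\Sigma_i$ and $\Sigma_{i+1}\Sigma_i\Sigma_{i+1}$
exchanges every two of the entries $\lambda_i,\lambda_{i+1},\lambda_{i+2}$ once,
starting from their original order. So the two carry the same shift and, unless
all three entries are $1$, the same factor $C_p$ or none. It remains to prove
\[ C_pC_p'\simeq I\simeq C_p'C_p,\qquad C_pC_{p+1}C_p\simeq C_{p+1}C_pC_{p+1}. \]

These are the Reidemeister moves of [K], which we verify by Gaussian elimination
as in [BN]. If a component $\phi:A\to A'$ of a differential
$A\oplus B\to A'\oplus B'$ is invertible, then up to homotopy we may delete $A$
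and $A'$, subtracting from the component $B\to B'$ the composite
$B\to A'\to A\to B'$ through $\phi^{-1}$. The tangle of $U_pU_p$ has one circle,
so $U_pU_p=(U_p\otimes X)\oplus(U_p\otimes1)$. A saddle $U_p\to U_pU_p$ that
splits off the circle has the identity as its component in $U_p\otimes X$. A
saddle that absorbs the circle is the identity on $U_p\otimes1$.

We now omit shifts. Both $C_pC_p'$ and $C_p'C_p$ have the form
$U_p\to I\oplus U_pU_p\to U_p$. Cancelling the two summands of $U_pU_p$ against
the outer terms leaves $I$.

Write $1,2$ for $p,p+1$. The complex $C_1C_2C_1$ is
\[ U_1U_2U_1\lra U_1U_2\oplus U_1U_1\oplus U_2U_1\lra
   U_1\oplus U_2\oplus U_1\lra I . \]
Here $U_1U_2U_1\cong U_1$, and its map to $U_1U_1$ splits off the circle. Cancel
it against $U_1\otimes X$. The summand $U_1\otimes1$ maps by $\pm$ the identity
to both copies of $U_1$. Cancelling it against the second copy redirects the
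saddle $U_2U_1\to U_1$ to the first copy. We are left with
\[ U_1U_2\oplus U_2U_1\lra U_1\oplus U_2\lra I, \]
where all six components are saddles, up to sign. Change the signs of $U_1$ and
$U_2$ so that both maps to $I$ are positive. A cobordism made of two saddles has
genus at most one and induces a nonzero map. So $d^2=0$ forces the two maps out
of $U_1U_2$ to have opposite signs, and likewise for $U_2U_1$. This determines
the complex up to isomorphism. The description is symmetric in $1$ and $2$, and
thus applies to $C_2C_1C_2$ as well. $\square$

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[BN] D.~Bar-Natan, Fast Khovanov homology computations, \emph{J. Knot Theory
Ramifications} 16 (2007), 243--255.

[BS] J.~Brundan and C.~Stroppel, Highest weight categories arising from
Khovanov's diagram algebra III: category $\mathcal O$, \emph{Represent. Theory}
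15 (2011), 170--243, arXiv:0812.1090.

[C] Y.~Chen, Categorification of level two representations of quantum $sl_n$ via
generalized arc rings, \emph{Quantum Topol.} 2 (2011), 241--267,
arXiv:math/0611012.

[CKM] S.~Cautis, J.~Kamnitzer and S.~Morrison, Webs and quantum skew Howe
duality, \emph{Math. Ann.} 360 (2014), 351--390, arXiv:1210.6437.

[G] R.~M.~Green, A diagram calculus for certain canonical bases, \emph{Comm.
Math. Phys.} 183 (1997), 521--532.

[GL] I.~Grojnowski and G.~Lusztig, A comparison of bases of quantized enveloping
algebras, \emph{Contemp. Math.} 153 (1993), 11--19.

[HK] R.~S.~Huerfano and M.~Khovanov, Categorification of some level two
representations of $\mathfrak{sl}_n$, arXiv:math/0204333.

[J] J.~C.~Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in
Mathematics 6, Amer. Math. Soc., 1996.

[K] M.~Khovanov, A functor-valued invariant of tangles, \emph{Algebr. Geom.
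Topol.} 2 (2002), 665--741, arXiv:math/0103190.

[Ka] M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping
algebras, \emph{Duke Math. J.} 63 (1991), 465--516.

[L] G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics
110, Birkh\"auser, 1993.

[LM] B.~Leclerc and H.~Miyachi, Constructible characters and canonical bases,
\emph{J. Algebra} 277 (2004), 298--317, arXiv:math/0303385.

[LQR] A.~D.~Lauda, H.~Queffelec and D.~E.~V.~Rose, Khovanov homology is a skew
Howe 2-representation of categorified quantum $\mathfrak{sl}_m$, \emph{Algebr.
Geom. Topol.} 15 (2015), 2517--2608, arXiv:1212.6076.

[LT] B.~Leclerc and P.~Toffin, A simple algorithm for computing the global
crystal basis of an irreducible $U_q(\mathfrak{sl}_n)$-module, \emph{Internat.
J. Algebra Comput.} 10 (2000), 191--208.

[M] M.~Mackaay, The $\mathfrak{sl}_N$-web algebras and dual canonical bases,
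\emph{J. Algebra} 409 (2014), 54--100, arXiv:1308.0566.

\end{document}
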